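\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Os}{\mathcal{O}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{A note on bounded entire solutions to the two component Camassa-Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that if a bounded distributional solution $(u,\rho)$ of the two component Camassa-Holm equation exists for all real times, and the set $\{\rho=0\}$ has measure zero, then $u$ and $|\rho|$ are real analytic in space and time. Smoothness was known for traveling waves, by a theorem of Mohajer. We assume no symmetry, decay, smallness or sign condition, and no lower bound on $|\rho|$. If $\{\rho=0\}$ has positive measure and $u_x$ is bounded there, analyticity still holds where $\rho\neq0$, and $|\rho|$ jumps at the ends of every interior gap in its support. We also obtain a sharp gradient estimate, which gives a Liouville theorem. Examples are included.
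\end{abstract}

With $m=u-u_{xx}+\frac12\kappa$, the shallow water equation of Camassa and Holm \cite{CH} reads $m_t+um_x+2mu_x=0$. Its traveling waves may have peaks, cusps and plateaus, as the classification of J. Lenells \cite{Len} shows. M. Chen, S. Liu and Y. Zhang \cite{CLZ} studied the integrable extension
\begin{equation}\label{CH2}
\begin{cases}
m_t+um_x+2mu_x-\rho\rho_x=0,\\
\rho_t+(\rho u)_x=0.
\end{cases}
\end{equation}
K. Mohajer \cite{Moh} proved that a non-smooth traveling wave of \eqref{CH2} with speed $c$ has $\rho=0$ if $u^{-1}(c)$ is a null set. Thus singular traveling waves require a \emph{vacuum} $\{\rho=0\}$. We show that the same is true of all bounded solutions that exist for all time.

For solutions that are not traveling waves, local well-posedness and blow-up were studied in \cite{ELY}. When $\rho\rho_x$ has the opposite sign, K. Grunert, H. Holden and X. Raynaud \cite{GHR} showed that a density bounded away from zero preserves the smoothness of the initial data. Here no smoothness is assumed at any time. The Liouville theorems of L. Molinet \cite{Mol} and of R. M. Chen, Y. Lan, Y. Liu and Z. Wang \cite{CLLW} concern localized solutions of the scalar equation which have $m\ge0$ or are close to a soliton. For the opposite sign the spectral problem is self-adjoint, so its Weyl functions are Herglotz functions \cite{EGHKT}. For \eqref{CH2} it is not self-adjoint, and most of our work goes into deriving the Herglotz property from existence for all time.

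Replacing $(u,\rho)$ by $(u+\frac\kappa2,\rho)(t,x-\frac\kappa2t)$, we take $\kappa=0$. Then \eqref{CH2} becomes
\begin{equation}\label{weak}
u_t+uu_x+P_x=0,\qquad P-P_{xx}=u^2+\tfrac12u_x^2-\tfrac12\rho^2,\qquad \rho_t+(\rho u)_x=0.
\end{equation}

\begin{definition}
A pair $u\in L^\infty_{loc}(\R;H^1_{loc})$, $\rho\in L^\infty_{loc}(\R;L^2_{loc})$ is an entire solution if \eqref{weak} holds in $\mathcal D'(\R^2)$ for some $P\in L^\infty_{loc}(\R^2)$. It is bounded if $P$ and $\int_x^{x+1}(u^2+u_x^2+\rho^2)$ are essentially bounded functions of $(t,x)$. It is trivial if $u$ and $|\rho|$ are constant.
\end{definition}

We write $D=\partial_t+u\partial_x$, $h=u^2-P$ and $w_\pm=u_x\pm\rho$. With $Dg$ understood as $g_t+(ug)_x-u_xg$, equation \eqref{weak} gives
\begin{equation}\label{ric}
Dw_\pm=h-\tfrac12w_\pm^2,\qquad D\rho=-u_x\rho .
\end{equation}

\begin{lemma}\label{bound}
If $(u,\rho)$ is an entire solution, so is $(u,|\rho|)$, and $|u_x|+|\rho|$ is locally essentially bounded on $\{\rho\ne0\}$. For a bounded solution the bound is uniform.
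\end{lemma}
\begin{proof}
The commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL} gives $Db(g)=\nabla b(g)\cdot Dg$ whenever $g$ is a vector function in $L^2_{loc}$, $Dg\in L^1_{loc}$, and $b\in C^1$ has bounded gradient. Suppose a scalar $g$ and $Dg$ are locally bounded. Apply this rule to $b_N(\rho)g$, where $b_N$ is bounded, $|b_N'|\le1$, $b_N(0)=0$ and $b_N'(r)\to\operatorname{sgn}r$. In the limit,
\begin{equation}\label{ren}
(|\rho|g)_t+(u|\rho|g)_x=|\rho|\,Dg .
\end{equation}
The choice $g=1$ proves the first claim.

Let $h\le\frac12L^2$ in the region considered, and let $L'>L\geq0$. Put
\[
c=\inf_{w\ge L'}\frac{w^2-L^2}{2(1+w^2)}>0,\qquad \vartheta=\arctan w_\pm-\arctan L',\qquad g=\bigl(\vartheta-c(t_1-t)\bigr)_+^2 .
\]
By \eqref{ric}, $Dg\le0$ for $t<t_1$. Also $g=0$ for $t\le t_1-\tau$, where $\tau=(\frac\pi2-\arctan L')/c$. Integrating \eqref{ren} over backward trapezoids with side speed $\sup|u|$ gives $|\rho|g=0$. As $t_1$ is arbitrary, $w_\pm\le L'$ almost everywhere on $\{\rho\neq0\}$. Since $\tau\to0$ as $L'\to\infty$, the argument is local. The lower bound follows from the symmetry $(u,\rho)(t,x)\mapsto(-u,\rho)(-t,x)$.
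\end{proof}

\textbf{Remark.} This lemma already contains the theorem of \cite{Moh}. A traveling wave is an entire solution with $P=\mathrm{const}-\frac12(u-c)^2$, and $\rho(u-c)$ is a constant. If this constant is not zero, the local bound on $\rho$ keeps $u$ away from $c$. The profile then solves a regular ordinary differential equation and is smooth.

\bigskip
Until Theorem \ref{main}, $(u,\rho)$ denotes a bounded entire solution with $u_x,\rho\in L^\infty(\R^2)$ and $\rho\ge0$. The characteristics $\dot X=u(t,X)$, $X(0,\xi)=\xi$, then form a locally bi-Lipschitz coordinate system. After a change on a null set, \eqref{ric} holds classically along almost every characteristic. This defines $w_\pm(t,\cdot)$ and $\rho(t,\cdot)$ in $L^\infty$ for every $t$. The function $P=\frac12e^{-|x|}*(u^2+\frac12w_+w_-)$ and its derivative $P_x$ are bounded and continuous. By taking limits, $\dot w=h-\frac12w^2$ has a bounded solution along every characteristic.

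We use the Lax pair of \cite{CLZ} in the form $Y_x=UY$, $DY=VY$, where $Y=(\psi,\eta)^T$, $\lambda\neq0$ and
\[
U=\frac1{2\lambda}\begin{pmatrix}u_x&-1\\ w_+w_-+2\lambda u-\lambda^2&-u_x\end{pmatrix},\qquad
V=\begin{pmatrix}0&\frac12\\ \frac12\lambda^2-\lambda u+h&0\end{pmatrix}.
\]
Equations \eqref{ric} and $Du=-P_x$ give $(X_\xi U)_t=V_\xi+X_\xi[V,U]$ in the coordinates $(t,\xi)$. If we solve $Y_x=UY$ at $t=0$ and extend by $DY=VY$, then $Y_\xi-X_\xi UY$ solves the same homogeneous equation in $t$, and so vanishes. Hence the pair has a two dimensional space of locally Lipschitz solutions. We refer to a solution by its component $\psi$. The quotient $s=\eta/\psi=2D\psi/\psi$ satisfies
\begin{equation}\label{seq}
Ds=\tfrac12\lambda^2-\lambda u+h-\tfrac12s^2,\qquad
s_x=\frac{(s-w_+)(s-w_-)}{2\lambda}+u-\frac\lambda2 .
\end{equation}

Fix a characteristic $\gamma$, and let $\psi_1,\psi_2$ be the solutions with $Y=(1,0)^T$ and $Y=(0,1)^T$ at $\gamma(0)$. The quotient $f=\psi_2/\psi_1$ is a $C^1$ map into the Riemann sphere, and
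\begin{equation}\label{bel}
f_t+(u+\lambda)f_x=0,\qquad Df=\frac1{2\psi_1^2}.
\end{equation}
For $\lambda$ in the upper half plane $\C_+$, this is a Beltrami equation in the variable $x-it$. Its coefficient $\frac{1+i(u+\lambda)}{1-i(u+\lambda)}$ is holomorphic in $\lambda$ and has supremum norm less than $1$. By the theorem of Ahlfors and Bers \cite{AB}, it has a unique quasiconformal solution $Z=Z_\lambda$ that maps $\R^2$ homeomorphically onto $\C$ and sends $\gamma(0),\gamma(1)$ to $0,1$. Moreover, $Z$ is jointly continuous and is holomorphic in $\lambda$, and every $C^1$ solution is a meromorphic function of $Z$.

\begin{lemma}\label{zerofree}
There is an $R$ such that for $|\lambda|>R$ there are zero-free solutions $\psi_\pm$, equal to $1$ at $\gamma(0)$, holomorphic in $\lambda$ and real for real $\lambda$, with
\begin{equation}\label{large}
s_\pm=\pm(\lambda-u)+O(1/\lambda)\quad\text{uniformly on }\R^2.
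\end{equation}
They continue to $\C_+$ as $\psi_\pm=\omega e^{\pm kZ/2}$, where $k^2=k(\lambda)^2$ and $\omega=\omega(t,x,\lambda)\ne0$ are holomorphic in $\lambda\in\C_+$. The map $f$ is a M\"obius function of $e^{kZ}$ if $k\ne0$, and of $Z$ if $k=0$.
\end{lemma}
\begin{proof}
The function $r=s/\lambda$ solves
\[
2r_x=r^2-1+2\lambda^{-1}(u-u_xr)+\lambda^{-2}w_+w_- .
\]
The operators $\partial_x\mp1:W^{1,\infty}\to L^\infty$ are invertible. So the implicit function theorem gives bounded solutions $r=\pm(1-u/\lambda)+O(\lambda^{-2})$, uniformly in $t$. They correspond to the solutions of $Y_x=UY$ that decay as $x\to\pm\infty$. The equation $DY=VY$ preserves such decay, and this proves the first claim.

For large $\lambda\in\C_+$, the function $\Theta=\log(\psi_+/\psi_-)$ solves the Beltrami equation, and $\Theta_x=-1+O(1/\lambda)$. Its differential has a bounded inverse. By Hadamard's global inverse theorem $\Theta$ is a homeomorphism onto $\C$, so $\Theta=kZ$ for a constant $k$.

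For any $\lambda\in\C_+$ write $f=H_\lambda(Z)$. By \eqref{bel}, the meromorphic function $H_\lambda=H_1Z+H_2Z^2+\cdots$ is locally injective. Each $H_j$ is holomorphic in $\lambda$. Indeed, it is a locally uniform limit of divided differences formed from the values $f(p_i)$ at the nodes $Z(p_i)$, where the distinct points $p_i$ tend to $\gamma(0)$. So the Schwarzian derivative of $H_\lambda$ is an entire function of $Z$ whose Taylor coefficients are holomorphic in $\lambda$. It is constant in $Z$ for large $\lambda$, and therefore for all $\lambda\in\C_+$. Call it $-k^2/2$. This proves the last claim.

Finally put $\psi_\pm=\psi_1+\bigl(H_2/H_1^2\pm k/(2H_1)\bigr)\psi_2$. Comparing $2$-jets at $Z=0$ gives
\[
\psi_\pm=\omega e^{\pm kZ/2},\qquad \psi_2=H_1\,\omega\,\frac{\sinh(kZ/2)}{k/2},
\]
with $\omega$ even in $k$. Since $\psi_1$ and $\psi_2$ have no common zero, $\omega\neq0$.
\end{proof}

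In the next three lemmas, a function of $t$ alone is a restriction to $\gamma$. Put
\[
g_\lambda=\frac{\psi_1+i\psi_2}{\psi_1-i\psi_2}=e^{i\theta_\lambda},\qquad\theta_\lambda(0)=0 .
\]
For real $\sigma$, the function $\theta_\sigma(t)$ is real and strictly increasing, and it increases by $2\pi$ between consecutive zeros of a real solution. For a compact time interval $I$, let $\Os_I$ be the set of real $\sigma$ for which $\theta_\sigma(I)$ is longer than $2\pi$. Let $\Os=\bigcup_I\Os_I$. The equation $DY=VY$ has a solution with $\psi>0$ on $\gamma$ when $\sigma=0$ or $|\sigma|>R$, so these values are not in $\Os$.

\begin{lemma}\label{sep}
Let $\sigma\in\Os_I$. For all $\lambda\in\C_+$ near $\sigma$ we have $k\ne0$, and the two values omitted by $g_\lambda$ on $\R^2$ can be named $\alpha_0,\alpha_\infty$, in exactly one way, so that $g_\lambda(I)$ misses the radial segments $[0,\alpha_0]$ and $[\alpha_\infty,\infty]$.
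\end{lemma}
\begin{proof}
By \eqref{bel}, the level set $\{\theta_\sigma=a\}$ in $\R^2$ is a solution $x=\xi(t,a)$ of $\dot x=u+\sigma$. Along it $\frac d{dt}\partial_\lambda\theta=-\theta_x\ne0$, at $\lambda=\sigma$. We claim that for almost every $a$, $\partial_\lambda\theta$ takes every real value on this curve. Since $u$ is bounded,
\[
\int_{a_1}^{a_2}\frac{da}{|\theta_x|}=|\xi(t,a_2)-\xi(t,a_1)|\le C(1+|t|).
\]
If $\int_0^\infty|\theta_x|\,dt<\infty$ on a curve, then $T^{-2}\int_T^{2T}|\theta_x|^{-1}dt\to\infty$ by the Cauchy-Schwarz inequality. By Fatou's lemma this happens only for a null set of $a$. Negative times are treated in the same way, and the claim follows.

Let $I'$ contain $I$ in its interior. Take a sequence $\lambda\to\sigma$ in $\C_+$. It suffices to prove the lemma along a subsequence. We have, locally uniformly on $\R^2$,
\[
\Bigl(\re\theta_\lambda,\frac{\im\theta_\lambda}{\im\lambda}\Bigr)\longrightarrow\Phi=(\theta_\sigma,\partial_\lambda\theta|_{\lambda=\sigma}),
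\]
and $\Phi$ is continuous and injective. Consider a \emph{window} $[a,a+2\pi]=\theta_\sigma([t',t''])$ inside $\theta_\sigma(I')$. For almost every $a$ the claim gives a point $q$ with $\Phi(q)=\Phi(\gamma(t'))+(2\pi,0)$. By degree theory there are points $q_\lambda\to q$ with $\theta_\lambda(q_\lambda)=\theta_\lambda(t')+2\pi$. So $g_\lambda$ is not injective, and $k\neq0$.

The curve $g_\lambda(I')$ is a polar graph $r(\phi)e^{i\phi}$ with $\phi=\re\theta_\lambda$. A \emph{passage} of an omitted value $\alpha$ is an angle $\phi\in\arg\alpha+2\pi\mathbb Z$ in the range of this graph, where $\arg0=\arg\infty=0$. Its \emph{type} is the sign of $r(\phi)-|\alpha|$. The passages of the two omitted values alternate, so we must show that consecutive passages along $I$ have opposite types. We may assume that the two arguments converge.

Since $Z$ is injective, a path with distinct endpoints whose image under $g_\lambda$ is closed has different winding numbers about the two omitted values. Choose $a$ different from the limiting arguments modulo $2\pi$. Follow $\gamma$ from $t'$ to $t''$, then the level curve to $q$, then a segment to $q_\lambda$. The last two pieces have images close to $e^{ia}$. Hence the two passages in the window have opposite types.

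This settles every consecutive pair $\phi_1\le\phi_2$, except when $\phi_2-\phi_1\to2\pi$. In that case it applies to the pairs $(\phi_2-2\pi,\phi_1)$ and $(\phi_2,\phi_1+2\pi)$. If $\phi_1$ and $\phi_2$ had the same type, $r(\phi+2\pi)-r(\phi)$ would have opposite signs at $\phi_2-2\pi$ and $\phi_1$. It would vanish at some $\phi_*$ between them. The graph over $[\phi_*,\phi_*+2\pi]$ would then be closed, with passages $\phi_1,\phi_2$ and equal winding numbers. This is impossible.
\end{proof}

The zero-free solutions belonging to $\alpha_0$ and $\alpha_\infty$ are multiples of
\begin{equation}\label{inout}
(\psi_1+i\psi_2)(1-\alpha_0/g_\lambda)\qquad\text{and}\qquad(\psi_1-i\psi_2)(1-g_\lambda/\alpha_\infty).
\end{equation}
On $I$ the second factors avoid $(-\infty,0]$. The naming is locally constant in $\lambda$, and it does not change when $I$ is enlarged.

\begin{lemma}\label{count}
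The function $k^2$ has at most one zero in $\C_+$, counted with multiplicity. If it has one, then $\Os$ is empty. If it has none, then $\psi_+$ belongs to $\alpha_0$ near every point of $\Os$.
\end{lemma}
\begin{proof}
For $I=[t_1,t_2]$ put $J_I=k\,(Z(t_2)-Z(t_1))$, which is the increment of $\log(\psi_+/\psi_-)$ over $I$. The \emph{eigenvalues} of $I$ are the zeros of the real entire function $\psi_1(t_1)\psi_2(t_2)-\psi_2(t_1)\psi_1(t_2)$ of $\lambda$. By Lemma \ref{zerofree}, on $\C_+$ this function is a zero-free multiple of $\sinh(J_I/2)/J_I$. Define the \emph{index} of an eigenvalue in $\C_+$, and of its conjugate, as $|J_I|/2\pi$. The index of a real eigenvalue $\sigma$ is $|\theta_\sigma(I)|/2\pi$.

The index is locally constant as $I$ and the eigenvalue vary. This is clear off the real line. Near a real eigenvalue, Lemma \ref{sep} applies to a slightly larger interval. Then \eqref{inout} gives, at the nearby eigenvalues in $\C_+$,
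\begin{equation}\label{index}
J_I=\pm i\bigl(\theta_\lambda(t_2)-\theta_\lambda(t_1)\bigr),
\end{equation}
with the upper sign exactly when $\psi_+$ belongs to $\alpha_0$.

By \eqref{large}, $J_I=|I|(\lambda+O(1))$ for $|\lambda|>R$. So eigenvalues of index one stay locally bounded as $I$ varies, and their number, with multiplicity, is independent of $I$. A very short interval has only large eigenvalues, and Rouch\'e's theorem shows that this number is two.

Fix $t_1$ and let $t_2\to\infty$. Then $Z(t_2)-Z(t_1)\to\infty$ locally uniformly in $\lambda$. By Rouch\'e's theorem, a zero of $k^2$ of order $d$ eventually has $d$ zeros of $J_I^2+4\pi^2$ near it. This proves the first claim. The boundary points of the bounded open set $\Os_I$ are real eigenvalues of index one. So the second claim follows, and we also see that each $\Os_I$, and hence $\Os$, is an interval.

Suppose now that $k\neq0$ on $\C_+$ and $\Os\ne\varnothing$. Let $T_*$ be the least $T$ for which $[-T,T]$ has a real eigenvalue $\sigma$ of index one. Then $\sigma\in\Os$. For $T<T_*$ there is exactly one eigenvalue $\lambda_T\in\C_+$ of index one. It is continuous in $T$ and tends to $\sigma$ as $T\uparrow T_*$. We have $J_{[-T,T]}(\lambda_T)=2\pi i$ for small $T$, and hence for all $T<T_*$. So \eqref{index} holds with the upper sign near $\sigma$. Since $\Os$ is connected, the proof is complete.
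\end{proof}

\begin{lemma}\label{herg}
If the solution is not trivial, then at every $(t,x)$ there are finite positive measures $\nu_\pm$ on $[-R,R]$ with
\begin{equation}\label{rep}
\pm s_\pm=\lambda-u+\int\frac{d\nu_\pm(\sigma)}{\sigma-\lambda}.
\end{equation}
\end{lemma}
\begin{proof}
We begin with the boundary values of $\psi_\pm$. For bounded $\lambda$ and small $|t|$ we have $\psi_1\approx1$ and $\dot f\approx\frac12$. So the argument of any zero-free solution $\psi_1(1+sf)$ changes by a bounded amount. The same holds at other base points. With \eqref{large}, this shows that for fixed $t$ the functions
\[
\ell_\pm(t,\lambda)=\pm\log\psi_\pm(t,\lambda)-\lambda t/2
\]
have bounded imaginary parts. By Fatou's theorem (on the double cover, if $k^2$ has a zero), for almost every real $\sigma$ they have finite boundary values for all rational $t$. Then $\psi_\pm$ converge, in $C^1_{loc}$ along $\gamma$, to solutions at $\lambda=\sigma$ that do not vanish at rational times. Let $v_\pm(t,\sigma)$ be the boundary value of $\im\ell_\pm$, for rational $t$.

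Let $\sigma\notin\Os$, so that no nonzero real solution has two zeros. Then each $v_\pm(\cdot,\sigma)$ is monotone, with total variation at most $\pi$. Indeed, a non-real solution has monotone argument, while for a real limit the argument can only jump by $\pm\pi$ at its single zero.

Suppose in addition that $\log|\psi_+/\psi_-|$ is unbounded on both the positive and the negative integers. The quotient is a M\"obius function of $e^{i\theta_\sigma}$, so it tends to $0$ or $\infty$ at each end of $\gamma$. If it tends to $\infty$ at an end where $\theta_\sigma\to\theta_*$, then $\psi_-$ is a multiple of $|\psi_1+i\psi_2|\sin\frac12(\theta_\sigma-\theta_*)$, and so $\psi_->0$. Likewise the limit $0$ gives $\psi_+>0$. Thus one of the following holds:
\begin{enumerate}
\item[(i)] the two limits differ, both solutions are positive, and $v_\pm=0$;
\item[(ii)] the limits agree, one solution $\varphi$ is positive, the other is $\varphi\,(1+c\int_0^t\varphi^{-2})$ with $c\neq0$, and the integral diverges at both ends.
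\end{enumerate}

\emph{First suppose that $k^2$ vanishes at $a+ib\in\C_+$.} Then $\Os$ is empty. Put
\[
\lambda=a+\tfrac12(z-b^2/z),\qquad r=\tfrac12(z+b^2/z),\qquad z\in\C_+ .
\]
Now $\psi_\pm$ are the values at $z$ and $-b^2/z$ of a single holomorphic function $\psi(t,z)$. The function $\ell=\log\psi-rt/2$ has bounded imaginary part, and its boundary values give $|\im\ell|\le\pi$. Hence $\log(\psi_+/\psi_-)-rt$ has imaginary part at most $2\pi$ in modulus, and it vanishes at $z=ib$. Its boundary values are therefore bounded in $L^2$ of harmonic measure, uniformly in $t$. Since $|r|\ge b$ on the real line, Fatou's lemma shows that (i) holds almost everywhere.

So $\ell$ does not depend on $z$, and $\frac12(s_+-s_-)=r=\lambda-a+O(1/\lambda)$. By \eqref{large}, $u=a$ on $\gamma$. The zeros of $k$ are the values of $\lambda$ for which $f$ is injective, so they do not depend on $\gamma$. Thus $u$ is constant, and by \eqref{weak} the solution is trivial.

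\emph{Now suppose that $k^2$ has no zero.} For almost every $\sigma\in\Os$, Lemma \ref{count} and \eqref{inout} give, up to constants,
\[
v_+=\tfrac12\theta_\sigma+\operatorname{Arg}(1-\alpha_0e^{-i\theta_\sigma}),\qquad
v_-=\tfrac12\theta_\sigma-\operatorname{Arg}(1-e^{i\theta_\sigma}/\alpha_\infty),
\]
with $|\alpha_0|\le1\le|\alpha_\infty|$. Both are nondecreasing in $t$, and their difference is bounded by an absolute constant. The Poisson formula now gives $\im J_I\ge|I|\im\lambda-2\pi$. The bounded function $1/(J_I+3\pi i)$ has imaginary part at most $-\pi|J_I+3\pi i|^{-2}$, and its value at $\lambda=i$ tends to zero as $|I|\to\infty$. So $J_I\to\infty$ in harmonic measure on $\R$. Therefore (i) or (ii) holds for almost every $\sigma\notin\Os$.

It remains to find the direction of monotonicity in (ii). Let
\[
\Delta=\tfrac12(s_+-s_-)=\frac d{dt}\log\frac{\psi_+}{\psi_-},
\]
with $\arg\Delta$ fixed by \eqref{large}. The Wronskian $\Delta\psi_+\psi_-$ is constant, so $\arg\Delta(t,\lambda)-\arg\Delta(0,\lambda)$ is bounded uniformly in $t$ and $\lambda$. For large $\lambda$, $\log\Delta$ is bounded and Lipschitz in $t$. By the theorems of Vitali and Arzel\`a-Ascoli, there are integers $n\to+\infty$ along which $\log\Delta(n+t,\lambda)$ converges locally uniformly to some $\log\Delta_\infty(t,\lambda)$.

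For rational $\tau>0$, the negative parts of the increments of $v_\pm$ over $[n,n+\tau]$ tend to zero boundedly. Hence $\im\int_0^\tau\Delta_\infty\,dt\ge\tau\im\lambda$, and so $0<\arg\Delta_\infty(0,\lambda)<\pi$. It follows that $\arg\Delta$ is uniformly bounded, and that its boundary values at the times $n$ converge weakly to a function with values in $[0,\pi]$. The same holds as $n\to-\infty$.

In case (ii) with $\varphi=\psi_-$, we have $\Delta=\varphi^{-2}/(c^{-1}+\int_0^t\varphi^{-2})$. So $\arg\Delta$ tends to $\pi$ at $-\infty$ and to $0$ at $+\infty$, modulo $2\pi$. For almost every such $\sigma$ both limits lie in $[0,\pi]$. Thus $\arg\Delta=\mathrm{const}-v_+$ decreases, and $v_+$ is nondecreasing. If $\varphi=\psi_+$, then $\arg\Delta=\mathrm{const}+v_-$ goes from $0$ to $\pi$, and $v_-$ is nondecreasing.

We conclude that $\im\ell_\pm(t,\lambda)$ is nondecreasing in $t$ for every $\lambda\in\C_+$. This says that $\im(\pm s_\pm-\lambda)\ge0$ on $\gamma$, which was arbitrary. The Herglotz representation and \eqref{large} give \eqref{rep}.
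\end{proof}

From now on the solution is nontrivial. The first part of the next proof is the local blow-up argument of L. Brandolese \cite{Bra}. It needs $P\pm P_x\ge\frac12u^2$, which is automatic when $\rho=0$ and is supplied here by Lemma \ref{herg}. We put
\[
S(\mu)=s_-(-\mu)=\mu+u-\int\frac{d\nu_-}{\sigma+\mu},\qquad \tilde S(\mu)=-s_+(-\mu)=\mu+u-\int\frac{d\nu_+}{\sigma+\mu}.
\]

\begin{lemma}\label{sign}
We have $|u_x|+\rho\le|u|$, and $u$ has no zeros. If $u>0$, then $\nu_\pm$ are supported in $[0,R]$, and $S\ge w_+$ and $\tilde S\ge-w_-$ for all $\mu>0$.
\end{lemma}
\begin{proof}
Insert \eqref{rep} in the first equation of \eqref{seq} and let $\lambda\to\infty$. This gives
\begin{equation}\label{mass}
P\pm P_x-\tfrac12u^2=\nu_\pm(\R)\ge0 .
\end{equation}
Let $w$ be $w_+$ or $w_-$, and put $A=u+w$, $B=u-w$. By \eqref{ric} and \eqref{mass}, $\dot A\le\frac12AB$ and $\dot B\ge-\frac12AB$ along almost every characteristic. If $A<0<B$ at some time, this persists, and $\frac d{dt}(-AB)\ge(-AB)^{3/2}$ forces blow-up. If $B<0<A$, the same happens backward in time. Hence $AB\ge0$, which is the inequality.

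By Gronwall's lemma in $x$, a zero of $u$ at time $t_0$ gives $u(t_0,\cdot)=0$. Since $|P_x|\le C\|u(t)\|_\infty^2$, the solution would then be trivial.

Let $u>0$ and $\sigma<0$. The first equation of \eqref{seq} has a strictly larger right side at $\lambda=\sigma$ than at $\lambda=0$. So its solution with $s(t_0)=w(t_0)$ lies above $w$ for $t>t_0$ and below $w$ for $t<t_0$, and is therefore global. Two choices of $t_0$ give two independent positive solutions $\psi$. This excludes both $\sigma\in\Os$ and case (ii). Hence $v_\pm=0$ almost everywhere on $(-\infty,0)$. By Stieltjes inversion and continuity in $t$, $\nu_\pm$ have no mass there.

Finally, $d=S-w_+$ satisfies $\dot d=-\frac12(S+w_+)d+\mu u+\frac12\mu^2$. If $d\ge0$ for all $t$, it follows that $\inf_td>0$. This is so for large $\mu$, and $d$ is continuous in $\mu>0$ uniformly in $t$. So it is so for all $\mu>0$. For $\tilde S+w_-$ we reverse time.
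\end{proof}

By the symmetry used in Lemma \ref{bound} we may assume $u>0$. As $\mu\downarrow0$, the continuous functions $S$ and $\tilde S$ decrease to bounded limits $S_0$ and $\tilde S_0$. So $\int\sigma^{-1}d\nu_\pm$ are bounded. Put
\begin{equation}\label{Fdef}
F=\frac{S-S_0}\mu=1+\int\frac{d\nu_-}{\sigma(\sigma+\mu)},\qquad F_0=\lim_{\mu\downarrow0}F\in[1,\infty],
\end{equation}
and define $\tilde F,\tilde F_0$ likewise. By \eqref{seq}, $\int(S-w_+)(S-w_-)\,dx=O(\mu)$ on bounded intervals. Since $S\ge w_+\ge w_-$, we get $S_0=w_+$ for every $t$ and almost every $x$. Similarly $\tilde S_0=-w_-$. We choose the representative $\rho=\frac12(S_0+\tilde S_0)$. Now \eqref{seq} reads
\[
S_x=u+\tfrac\mu2-\rho F-\tfrac\mu2F^2,\qquad -\tilde S_x=u+\tfrac\mu2-\rho\tilde F-\tfrac\mu2\tilde F^2 .
\]
Letting $\mu\downarrow0$ we obtain, as measures,
\begin{equation}\label{meas}
n:=u-\partial_xS_0=m-\rho_x\ge\rho F_0,\qquad \tilde n:=u+\partial_x\tilde S_0=m+\rho_x\ge\rho\tilde F_0 .
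\end{equation}
On an open interval where $F_0$ is bounded, $S_0$ is continuous and $n=\rho F_0$. The same holds with tildes. In general $S_0$ is upper semicontinuous and $\partial_xS_0\le u$, so $S_0$ is left continuous in $x$. Also
\begin{equation}\label{Feq}
F_x=\tfrac12-\tfrac12F^2+\mu^{-1}(n-\rho F)\ge-\tfrac12F^2 .
\end{equation}
From this and its counterpart for $\tilde F$,
\begin{equation}\label{mono}
1/F_0-x/2\ \text{ is nonincreasing},\qquad 1/\tilde F_0+x/2\ \text{ is nondecreasing}.
\end{equation}

\begin{lemma}\label{finite}
Fix $t$. If $\int_{x_1}^\infty\rho\,dx>0$, then $F_0(x_1)<\infty$. If $\int_{-\infty}^{x_1}\rho\,dx>0$, then $\tilde F_0(x_1)<\infty$.
\end{lemma}
\begin{proof}
The two claims are symmetric, and we prove the first. Choose $x_2>x_1$ with $\rho(x_2)>0$ and $M=\int_{x_1}^{x_2}\rho\,dx>0$. Let $\zeta=1/(2\mu)$ tend to infinity in the sector $|\arg\zeta|\le5\pi/6$. There \eqref{Fdef} shows that $|F|$ is bounded below, and that $\mu F$ and $\mu\tilde F$ tend to zero boundedly. Put
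\[
\Gamma=\exp\tfrac12\int_{x_1}^{x_2}F\,dx,\qquad\tilde\Gamma=\exp\tfrac12\int_{x_1}^{x_2}\tilde F\,dx,\qquad N=(S+\tilde S)(x_2).
\]
Then $\log\Gamma$ and $\log\tilde\Gamma$ are $o(|\zeta|)$, and $N\to2\rho(x_2)$. We have $\partial_x\log\psi_-=\zeta\rho+\frac12F$ and $\partial_x\log\psi_+=-\zeta\rho-\frac12\tilde F$. So the solution with $Y(x_2)=(0,1)^T$ satisfies, at $x_1$,
\[
e^{\zeta M}\binom\psi\eta=\frac1{N\Gamma}\left[\binom1S-e^{2\zeta M}\Gamma\tilde\Gamma\binom1{-\tilde S}\right].
\]
Let $(g,G)$ be either of the pairs
\[
\Bigl(e^{\zeta M}\psi,\ \frac1{N\Gamma}\Bigr),\qquad\Bigl(e^{\zeta M}(\eta-S_0\psi),\ \frac{\mu F(x_1)}{N\Gamma}\Bigr).
\]
The function $g$ is holomorphic for $\zeta\ne0$ and has exponential type at infinity. For large $\zeta$ in the sector, $G$ has no zeros and $\log|G|=o(|\zeta|)$. On the positive axis $G$ is bounded. Moreover, $g/G=1+O(e^{-c|\zeta|})$ for $2\pi/3\le|\arg\zeta|\le5\pi/6$.

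We claim that $G\sim c\,\zeta^j$ as $\zeta\to+\infty$, with $c\neq0$ and $j\in\mathbb Z$. Let $K$ be the Cauchy integral of $\log(g/G)$ over the far parts of the rays $\arg\zeta=\pm3\pi/4$. Since the rays can be moved, $K\to0$ uniformly at infinity. With the proper orientation, the function $E$ equal to $Ge^K$ for $|\arg\zeta|<3\pi/4$, and to $ge^K$ elsewhere, is holomorphic for large $|\zeta|$. So $E=\zeta^{j_0}E_0(\zeta)(1+o(1))$, where $j_0\in\mathbb Z$, $E_0$ is entire of exponential type, and the zeros $\zeta_l$ of $E_0$ satisfy $|\arg\zeta_l|\ge3\pi/4$.

Put $L(r)=\log|E_0(r)|$ for $r>0$. Hadamard's factorization gives $L''=-\sum\re(r-\zeta_l)^{-2}$, and each term of the sum is nonnegative. Since $L=o(r)$, integration gives $L'=\sum\re(r-\zeta_l)^{-1}$. So $\liminf rL'(r)$ is at least the number of zeros. But $L\le C\log r$ for large $r$, so this number is finite. As $\log|E_0|=o(|\zeta|)$ in a sector, $E_0$ is a polynomial. The claim follows.

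Dividing the two choices of $G$ gives $\mu F(x_1)\sim c\mu^j$ with $j$ an integer. Since $\mu\le\mu F(x_1)\to0$, we must have $j=1$.
\end{proof}

Let $\Omega$ be the set of $(t,x)$ such that $F_0$, $\tilde F_0$ and $1/\rho$, at time $t$, are bounded near $x$. The next proof uses the idea behind Bernstein's theorem on absolutely monotone functions.

\begin{lemma}\label{anal}
The set $\Omega$ is open and is a union of characteristics. The functions $u$ and $\rho$ are real analytic in $\Omega$.
\end{lemma}
\begin{proof}
Along every characteristic, \eqref{seq} gives
\[
DF=\tfrac\mu2+u-\tfrac12(S+S_0)F,\qquad D\rho=-\tfrac12(S_0-\tilde S_0)\rho .
\]
So $|DF|\le CF$ for $\mu\le1$, and similarly for $\tilde F$ and $\rho$. This proves the first claim. It also shows that $F_0,\tilde F_0,1/\rho$ are locally bounded in $\Omega$.

For $j\ge0$ put
\[
R_j=\delta_{j0}+\int\frac{d\nu_-}{\sigma^{j+1}(\sigma+\mu)},\qquad F_j=\lim_{\mu\downarrow0}R_j,\qquad Q_j=R_0R_j+\sum_{i<j}F_iR_{j-i}.
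\]
When $F_j$ is finite, $R_{j+1}=(F_j-R_j)/\mu$. We show by induction that, in $\Omega$ and for fixed $t$, $F_j$ is locally bounded and
\begin{equation}\label{Rj}
\partial_xR_j=\tfrac12\delta_{j0}+\rho R_{j+1}-\tfrac12Q_j .
\end{equation}
For $j=0$ this is \eqref{Feq}. Assume it up to $j$, integrate \eqref{Rj}, and let $\mu\downarrow0$. By monotone convergence $F_{j+1}\in L^1_{loc}$, $F_j$ is absolutely continuous, and
\begin{equation}\label{Fj}
\partial_xF_j=\tfrac12\delta_{j0}+\rho F_{j+1}-\tfrac12\sum_{i\le j}F_iF_{j-i}.
\end{equation}
Subtracting \eqref{Rj} and dividing by $\mu$ gives \eqref{Rj} for $j+1$. In particular $\partial_xR_{j+1}\ge-C_j(1+R_{j+1})$. So $F_{j+1}(x)\le C_j'(1+F_{j+1}(y))$ for nearby $y>x$, and integration in $y$ bounds $F_{j+1}(x)$.

H\"older's inequality gives $F_iF_{j-i}\le F_0F_j$. Thus \eqref{Fj} implies $\partial_xF_j\ge cF_{j+1}-C(j+1)F_j$, with constants independent of $j$. On a short interval $[x,x+\delta]$, the nonnegative functions $G_j(y)=e^{C(j+1)(y-x)}F_j(y)$ therefore satisfy $G_j'\ge c'G_{j+1}$ with $c'>0$. Integrating $j$ times gives $G_0(x+\delta)\ge(c'\delta)^jF_j(x)/j!$. Hence
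\[
F_j\le K^{j+1}j!
\]
locally uniformly in $\Omega$. The same holds with tildes.

So $S$ has a locally uniform asymptotic expansion $\sum_{j\geq0} a_j\mu^j$ as $\mu\downarrow0$, and a convergent expansion $\mu+\sum_{j\geq0} c_j\mu^{-j}$ at infinity. Let $\tilde a_j,\tilde c_j$ be the coefficients for $\tilde S$. All coefficients of index $j$ are continuous and, for a suitable $K\ge1$, locally bounded by $K^{j+1}j!$. We have
\[
u=c_0,\qquad w_+=a_0,\qquad w_-=-\tilde a_0,\qquad h=\tfrac12(c_0^2+c_1+\tilde c_1),
\]
the last by \eqref{mass}. Now compare powers of $\mu$ in the integrated form of \eqref{seq}. The $D$ and $x$ derivatives of a coefficient of index $j$ are sums of products of at most two coefficients, whose indices add up to at most $j+1$. The numerical factors are bounded independently of $j$.

Give a coefficient of index $j$ the weight $j+1$ and the size $K^{j+1}j!$. In a monomial, weights add and sizes multiply. The size of a polynomial is the sum of the absolute sizes of its terms. Since $\sum_{i\le l}i!\,(l-i)!\le3\,l!$, each of $\partial_x$ and $\partial_t=D-c_0\partial_x$ sends a monomial of weight $W$ to a polynomial of weight at most $W+3$, and multiplies the size by at most $CW$. So the derivatives of order $l$ of $c_0$, $a_0$ and $\tilde a_0$ are bounded by $K(3C)^l\,l!$. These functions are therefore real analytic.
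\end{proof}

We can now state the main result. The standing assumptions made after Lemma \ref{bound} are no longer in force.

\begin{theorem}\label{main}
Let $(u,\rho)$ be a nontrivial bounded entire solution. Suppose that $u_x$ is essentially bounded on $\{\rho=0\}$, which is automatic if this set has measure zero. Then, after a change on a null set, the following hold.\\
1. The function $u$ has a constant sign $\varepsilon=\pm1$. For every $t$,
\[
|u_x|+|\rho|\le|u|\ \text{ almost everywhere},\qquad \varepsilon m\ge|\rho|+\bigl|\,|\rho|_x\bigr|\ \text{ as measures}.
\]
2. The set $\Omega=\{\rho\neq0\}$ is open and is a union of characteristics. Both $u$ and $|\rho|$ are real analytic in $\Omega$.\\
3. For every $t$, the complement of $\Omega_t=\{x:(t,x)\in\Omega\}$ in its convex hull is a union of disjoint compact intervals of positive length, locally finite in that hull. At each of their endpoints $|\rho|$ has a jump.
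\end{theorem}
\begin{proof}
By Lemma \ref{bound}, $u_x$ and $\rho$ are bounded and we may assume $\rho\ge0$. By Lemma \ref{sign} and symmetry we may assume $u>0$. Part 1 follows from Lemma \ref{sign} and \eqref{meas}, since $F_0,\tilde F_0\ge1$.

Let $\Omega$ be the set of Lemma \ref{anal}. Fix $t$, and let $\mathcal I$ be the smallest open interval outside which $\rho=0$ almost everywhere. Then $\Omega_t\subset\mathcal I$. Let $x_0\in\mathcal I$. By Lemma \ref{finite} and \eqref{mono}, there is a $\delta>0$ such that $F_0$ is bounded on $[x_0-\delta,x_0]$ and $\tilde F_0$ is bounded on $[x_0,x_0+\delta]$.

On $(x_0,x_0+\delta)$ we then have $2\rho_x=\tilde n-n\le C\rho$. So either $\rho=0$ almost everywhere on this interval, or $\rho\ge c>0$ almost everywhere on a smaller one, $(x_0,x_0+2\delta')$. In the second case \eqref{meas} shows that $F_0$ is integrable there. By \eqref{mono},
\[
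\int_x^{x+\delta'}F_0\,dy\ge2\log\bigl(1+\tfrac12\delta'F_0(x)\bigr).
\]
So $F_0$ is bounded on $(x_0,x_0+\delta')$, and this interval lies in $\Omega_t$. The same alternative holds to the left of $x_0$.

If the second case occurs on both sides, then $F_0$ and $\tilde F_0$ are bounded near $x_0$. Thus $\rho$ is continuous and positive at $x_0$, and $x_0\in\Omega_t$. Otherwise $x_0$ is either interior to an interval of vacuum, or an endpoint of one with $\rho\ge c$ on the other side. Parts 2 and 3 now follow from Lemma \ref{anal}, once we set $\rho=0$ outside $\Omega$.
\end{proof}

\begin{corollary}\label{cor}
If the vacuum of a bounded entire solution has measure zero, then $u$ and $|\rho|$ are real analytic on $\R^2$, and $|\rho|>0$ everywhere.
\end{corollary}
\begin{proof}
This is clear for a trivial solution. Otherwise, if $\Omega_t\ne\R$ for some $t$, part 3 shows that $\Omega_t$ misses an interval. The characteristics through that interval fill a vacuum of positive measure.
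\end{proof}

\textbf{Remark.} For general $\kappa$, replace $u$ by $u+\frac\kappa2$ in the sign statement and in the first inequality of part 1. Only $|\rho|$ can be regular, because $\rho$ may be multiplied by any measurable sign that is constant on characteristics. For smooth decaying solutions with $\rho=0$, the sign of $m$ in part 1 also follows from the breakdown theorem of H. P. McKean \cite{McK}.

\bigskip
The class in Corollary \ref{cor} is far larger than the class of traveling waves, as the following example shows.

\bigskip
\textbf{Example.} Let $\nu$ be a probability measure on $(0,1]$ with $\int e^{y/\sigma}d\nu<\infty$ for all $y$. Put
\[
W(t,y)=\int e^{-y/\sigma-\sigma t}\,d\nu(\sigma),\qquad x=-\log(-W_y),\qquad u=-\frac W{W_y},\qquad\rho=-\frac{W_y}{W_{yy}} .
\]
Then $0<\rho\le u\le1$. From $W_{yt}=W$ we get $x_t=u$ and $x_y=1/\rho$. So $u$ and $\rho$ are functions on the whole $(t,x)$ plane, with $D\rho=-u_x\rho$ and $\rho=u-u_x$. The bounded function $P=\frac12u^2-Du$ satisfies $P_x=-Du$. Hence
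\[
P-P_{xx}=\tfrac12u^2+uu_x=u^2+\tfrac12u_x^2-\tfrac12\rho^2 .
\]
This is an infinite dimensional family of bounded entire solutions without vacuum, and $|u_x|+\rho=u$ for each of them. Finitely supported measures give multi-kinks of the kind found in \cite{CLZ}. If $0\in\operatorname{supp}\nu$, then $\inf\rho=0$.

\bigskip
\textbf{Example.} Let $\xi=x-ct$ with $c>0$. The wave
\[
u=c\min\bigl(1,e^{1-|\xi|}\bigr),\qquad \rho=c\,\mathbf 1_{\{|\xi|<1\}}
\]
of \cite{Moh} satisfies the hypotheses of Theorem \ref{main} and is not smooth. So the assumption on the vacuum in Corollary \ref{cor} is needed. Here $m=\rho+c\,\delta_{\xi=-1}+c\,\delta_{\xi=1}$, and both inequalities of part 1 are equalities. The periodic cuspons of \cite{Len}, with $\rho=0$, show that part 1 can fail when $u_x$ is unbounded on the vacuum.

\bigskip
We close with the Liouville theorem contained in part 1.

\begin{corollary}
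Suppose $(u,\rho)$ is a bounded entire solution and $u_x$ is essentially bounded on $\{\rho=0\}$. If $|u|<|u_x|+|\rho|$ on a set of positive measure, then $u$ and $|\rho|$ are constant.
\end{corollary}

For the Cauchy problem this gives two obstructions that can be checked near a single point. Take nonconstant smooth data for which $|u_0|<|u_0'|+|\rho_0|$ at one point, or which fail to be analytic at one point where $\rho_0\ne0$. Then, forward or backward in time, the solution of \eqref{weak} either ceases to exist or becomes unbounded in $W^{1,\infty}\times L^\infty$.

\end{document}
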